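\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\spn}{\mathrm{span}}

\title{{\bf Totally geodesic paraconformal structures and the Schwarzian derivative}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kry\'nski's characterisation of the ordinary differential equations that admit a totally geodesic paraconformal connection. In a projective parameter the connection is a quadratic polynomial and the obstruction to its existence is read from the differential of a Schwarzian derivative. The proof gives more than the original statement. An equation of order at least five admits the connection if and only if the W\"unschmann condition holds and one curvature function depends on the 3-jet only. The three other conditions of the original theorem, two of which need corrected coefficients, are consequences. In particular Kry\'nski's conjecture on their redundancy holds for the corrected conditions.
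\end{abstract}

\section{Introduction}

A paraconformal structure assigns to each point of a manifold a rational normal curve in the projectivised tangent space. The main examples are the solution spaces of ordinary differential equations (ODEs)
$$
x^{(k+1)}=F(t,x,x',\ldots,x^{(k)})\eqno{(F)}
$$
with vanishing W\"unschmann invariants. They were studied by Chern \cite{Ch} in order three, by Bryant \cite{B} in order four and in \cite{Db,DT,GN} in general. The solutions passing through a fixed point $(t,x)$ form a hypersurface in the solution space, and one can ask for a compatible connection for which all these hypersurfaces are totally geodesic. In orders two and three the question leads to projective and Einstein-Weyl structures and was answered by Cartan \cite{C1,C2}. Kry\'nski answered it in all higher orders. His main result \cite[Theorem 9.1]{K} concerns $k\geq4$ and is a list of differential conditions on a function $K_{k-1}$, one of the curvatures of $(F)$. Further examples of the connections were found by Ferapontov and Zakharevich-type web constructions in \cite{K}, and by Ferapontov and Kruglikov \cite{FK} in dispersionless hierarchies.

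Our aim is to give a simpler proof of this result. The proof in \cite{K} starts from connections on the space of jets, determines which of them descend to the solution space, derives a system of $k+1$ differential equations for two one-forms and then reduces the system. None of these steps is needed here. We work on the solution space with a projective parameter $s$ along solutions. If $\sigma$ denotes the differential of $s$ at fixed $t$, then the argument consists of two observations.
\begin{enumerate}
\item The connection exists if and only if $\sigma$ is quadratic in $s$ modulo the contact form (Theorem \ref{thm_crit}).
\item Up to a constant, $K_{k-1}$ is the Schwarzian derivative of $s$. Hence its differential at fixed $t$ is a non-zero multiple of $\partial_s^3\sigma$ (Lemma \ref{lem_S}).
\end{enumerate}
A count of degrees (Lemma \ref{lem_deg}) then shows that for $k\geq4$ all that has to be added to the W\"unschmann condition is
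$$
K_{k-1}=K_{k-1}(t,x,x',x'',x''').
$$
This is the first of the four conditions in \cite[Theorem 9.1]{K}. It was conjectured in \cite{K} that the last two follow from the first two. Our Theorem \ref{thm_main} shows that the first implies all the others. The last two conditions are misstated in the arXiv text of \cite{K}, to which all our references are made. We prove them with the correct coefficients, and Appendix \ref{app} gives a counterexample to the printed ones. Section \ref{sec_low}, which is not used in the general case, treats the orders two, three and four by one argument and avoids the coordinate computation invoked in \cite{K} for order four.

Several ingredients are known. The polynomial dependence of a connection on a spectral parameter is a standard idea of twistor theory, see \cite{H,DMT,CK} for dimension three. The formulae for the Schwarzian derivative are classical \cite{W,OT}, and projective parameters were applied to the point geometry of third order ODEs in \cite{DK}. The integrability condition behind Lemma \ref{lem_deg} was used in \cite{FK} for another purpose. We prove everything we need, except for the classical description of the W\"unschmann condition recalled in Section \ref{sec_ode}. As in \cite{K}, the considerations are local and smooth.

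\section{Paraconformal structures and polynomials}

Let $P_k$ be the space of real polynomials of degree at most $k$ in a variable $z$. Locally, a paraconformal structure on a manifold $M$ of dimension $k+1$ is given by a trivialisation $TM\simeq M\times P_k$, in which the rational normal curve is $\lambda\mapsto\R(z-\lambda)^k$. A vector field is thus a polynomial $p(z)$ whose coefficients are functions on $M$.

\begin{definition}
A connection $\nabla$ on $M$, possibly with torsion, is \emph{paraconformal} if $\nabla_Y(z-\lambda)^k\in\spn\{(z-\lambda)^k,(z-\lambda)^{k-1}\}$ for all vectors $Y$ and all constants $\lambda$.
\end{definition}

\begin{lemma}\label{lem_conn}
The paraconformal connections are exactly the connections
\begin{equation}\label{eq_conn}
\nabla p=dp+\beta(z)\,\partial_zp+(\alpha-kz\beta_2)\,p,\qquad \beta(z)=\beta_0+z\beta_1+z^2\beta_2,
\end{equation}
where $\alpha,\beta_0,\beta_1,\beta_2$ are arbitrary one-forms on $M$.
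\end{lemma}
\begin{proof}
For a fixed vector $Y$ write $\nabla_Yp=Y(p)+Ap$, where $A$ is an endomorphism of $P_k$. The polynomial $A(z-\lambda)^k$ determines $A$ and has degree at most $k$ in each of $z$ and $\lambda$. The definition requires it to be divisible by $(z-\lambda)^{k-1}$. The quotient has degree at most one in each variable, so the admissible $A$ form a space of dimension at most four. The operators $1$, $\partial_z$, $z\partial_z$ and $z^2\partial_z-kz$ are admissible and independent.
\end{proof}

\section{ODEs and the Schwarzian derivative}\label{sec_ode}

Let $t,x_0,\ldots,x_k$ be the coordinates on $J^k(\R,\R)$, let $\partial_i=\partial/\partial x_i$ and let
$$
X_F=\partial_t+x_1\partial_0+\cdots+x_k\partial_{k-1}+F\partial_k.
$$
Locally $J^k(\R,\R)=M\times I$, where $M$ is the solution space and $I$ is an interval with coordinate $t$. The fields $\partial_i$ are tangent to the slices $t=\mathrm{const}$ and we regard them as $t$-dependent vector fields on $M$. A prime denotes the Lie derivative along $X_F$, which is just the derivative along $I$. It commutes with the exterior derivative along the slices, denoted by $\delta$.

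Let $V$ be a nowhere vanishing multiple of $\partial_k$. Since $\partial_i'=-\partial_{i-1}-(\partial_iF)\partial_k$ for $i\geq1$, we have
\begin{equation}\label{eq_flag}
\spn\{V,V',\ldots,V^{(k-m)}\}=\spn\{\partial_m,\ldots,\partial_k\},\qquad m=0,\ldots,k.
\end{equation}
We scale $V$ so that $V^{(k)}$ does not occur in the expansion of $V^{(k+1)}$. This fixes $V$ up to a function on $M$, and the \emph{curvatures} $K_j$ of \cite{JK,K} are defined by
$$
V^{(k+1)}=\sum_{j=0}^{k-1}(-1)^{j+1}K_jV^{(j)}.
$$
We abbreviate $K=K_{k-1}$ and $\gamma=-\frac12\binom{k+2}{3}$.

The W\"unschmann condition is the vanishing of the Wilczynski invariants of the linearisations of $(F)$. By the theorem of Wilczynski \cite{W} (see \cite[Theorem 1 and Section 5.1]{Db}) it is equivalent to each of the following properties.
\begin{enumerate}
\item The curves $t\mapsto\R\partial_k$ are arcs of rational normal curves, i.e.\ $(F)$ defines a paraconformal structure on $M$.
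\item The Laguerre-Forsyth normal form is trivial, i.e.\ there are positive functions $f$ and $g$ such that $\ad_{fX_F}^{k+1}(g\partial_k)=0$ modulo $X_F$.
\end{enumerate}

Assume that the condition holds. Choose a function $s$ on $M\times I$ with $s'=1/f$, called a \emph{projective parameter}. The derivative with respect to $s$ at a fixed point of $M$ will be denoted by $\partial_s$ or by a dot. The field $W=g\partial_k$ satisfies $\partial_s^{k+1}W=0$. So it is a polynomial in $s$, and its coefficients form a frame on $M$ by \eqref{eq_flag}. We identify $TM$ with $M\times P_k$ in such a way that
$$
W=(z-s)^k.
$$
Define $t$-dependent one-forms on $M$ by
$$
\sigma=\delta s,\qquad \omega(p)=p(s),\qquad \omega_m=\partial_s^m\omega.
$$
Then $\omega_m((z-s)^n)$ equals $m!$ for $m=n$ and vanishes otherwise. Thus $\omega_0,\ldots,\omega_k$ is a coframe. The space \eqref{eq_flag} consists of the polynomials divisible by $(z-s)^m$, and therefore
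\begin{equation}\label{eq_ann}
\spn\{\partial_m,\ldots,\partial_k\}=\ker\omega_0\cap\cdots\cap\ker\omega_{m-1}.
\end{equation}
In particular $\ker\omega=\ker\delta x_0$.

\begin{lemma}\label{lem_S}
Let $S=\rho'-\frac12\rho^2$, where $\rho=s''/s'$, be the Schwarzian derivative of $s$. Then
\begin{equation}\label{eq_dS}
\delta S=(s')^2\,\partial_s^3\sigma.
\end{equation}
Moreover, one can take $V=(s')^{-k/2}W$, and
\begin{equation}\label{eq_V}
V^{(k+1)}=\gamma SV^{(k-1)}+\tfrac{k-1}{2}\gamma S'V^{(k-2)}\mod V,\ldots,V^{(k-3)}.
\end{equation}
Consequently $K=(-1)^k\gamma S$ and, for $k\geq2$, $K_{k-2}=-\frac{k-1}{2}K'$.
\end{lemma}
\begin{proof}
We have $\delta\log s'=\dot\sigma$. Hence $\delta\rho=s'\ddot\sigma$ and $\delta S=(s'\ddot\sigma)'-s''\ddot\sigma=(s')^2\partial_s^3\sigma$.

The linear polynomial $u=(s')^{-1/2}(z-s)$ satisfies $u''=-\frac12Su$. Put $U_0=V=u^k$, $U_i=\frac{k!}{(k-i)!}u^{k-i}(u')^i$ for $i\leq k$, and $U_{k+1}=0$. Then $U_{i+1}=U_i'+c_iSU_{i-1}$ with $c_i=\frac12i(k+1-i)$. By induction, modulo lower derivatives of $V$,
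$$
U_n=V^{(n)}+\sum_{i=0}^{n-1}c_i\left(SV^{(n-2)}+(n-1-i)S'V^{(n-3)}\right).
$$
For $n=k+1$ this is \eqref{eq_V}, because $\sum_{i=1}^kc_i=-\gamma$ and $c_i=c_{k+1-i}$. There is no term with $V^{(k)}$, so $V$ has the required scale.
\end{proof}

\section{ODEs and connections}

\begin{definition}
Equation $(F)$ \emph{admits a totally geodesic paraconformal connection} if it defines a paraconformal structure on $M$ and there is a paraconformal connection for which the hypersurfaces $\{x_0(\cdot,t)=c\}\subset M$ are totally geodesic for all $t$ and $c$.
\end{definition}

This property is invariant under point transformations, so it can be tested on any equation in a point equivalence class. It includes the W\"unschmann condition, which we therefore assume in all the proofs below.

\begin{theorem}\label{thm_crit}
The connection \eqref{eq_conn} is totally geodesic if and only if $\sigma=\beta(s)+b\omega$ for some function $b$ on $M\times I$. Hence a totally geodesic paraconformal connection exists if and only if there is a function $b$ such that
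\begin{equation}\label{eq_crit}
\partial_s^3\sigma=\partial_s^3(b\omega)=b\,\omega_3+3\dot b\,\omega_2+3\ddot b\,\omega_1+(\partial_s^3b)\,\omega_0.
\end{equation}
\end{theorem}
\begin{proof}
Fix $t$, so that $s$ is a function on $M$, and let $N$ be a level set of $x_0(\cdot,t)$. A vector field $p$ is tangent to $N$ if and only if $p(s)=0$ on $N$. Differentiating this equation along $Y\in TN$ we get $\omega(Y(p))=-\sigma(Y)\,\omega_1(p)$. So, by \eqref{eq_conn}, the second fundamental form of $N$ is
$$
\omega(\nabla_Yp)=(\beta(s)-\sigma)(Y)\;\omega_1(p).
$$
The form $\omega_1$ is non-zero on $TN=\ker\omega$. Therefore the product vanishes if and only if $\beta(s)-\sigma$ vanishes on $\ker\omega$. (The same holds for its symmetric part, so it does not matter whether $N$ is required to be autoparallel or only to contain its tangent geodesics.) This proves the first statement. The second follows because $\beta$ is an arbitrary quadratic polynomial by Lemma \ref{lem_conn}.
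\end{proof}

\begin{corollary}
If $k\geq3$ then a totally geodesic paraconformal connection is unique up to the choice of the one-form $\alpha$.
\end{corollary}
\begin{proof}
The function $b$ is the coefficient of $\omega_3$ in $\partial_s^3\sigma$, and $\beta(s)=\sigma-b\omega$.
\end{proof}

The next lemma shows that the lower components of \eqref{eq_crit} follow from the higher ones.

\begin{lemma}\label{lem_deg}
Let $b$ be any function and let $R=\partial_s^3(\sigma-b\omega)$. If $R=e_0\omega_0+\cdots+e_m\omega_m$ on $M\times I$, where $0\leq m\leq k-2$, then $(m-3)(m-4)\,e_m=0$.
\end{lemma}
\begin{proof}
Put $\tau=\sigma-b\omega$ and write $\omega=\sum_{i=0}^ks^i\eta_i$, where $(\eta_i)$ is a coframe on $M$. Since $\omega$ is a multiple of $\delta x_0$ we have $\omega\wedge\delta\omega=0$, that is
$$
\omega\wedge\omega_1\wedge\tau=\omega\wedge\sum_{i=0}^ks^id\eta_i.
$$
Fix a point of $M$ and $r\in P_{k-2}$. The vector $Y=(z-s)^2r$ is annihilated by $\omega$ and $\omega_1$. Contracting with $Y$ we find that $\tau(Y)\,\omega\wedge\omega_1$ is a polynomial in $s$ of degree at most $2k+2$. Its coefficients at $\eta_0\wedge\eta_1$ and $\eta_{k-1}\wedge\eta_k$ are $\tau(Y)$ and $s^{2k-2}\tau(Y)$. Hence $\tau(Y)$ is a polynomial of degree at most four, and
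$$
0=\partial_s^5\big(\tau(Y)\big)=\ddot R\big((z-s)^2r\big)-10\,\dot R\big((z-s)r\big)+20\,R(r).
$$
This holds for every $s$ and every $r$, so we may now put $r=(z-s)^m$. The highest terms of $\dot R$ and $\ddot R$ are $e_m\omega_{m+1}$ and $e_m\omega_{m+2}$. We obtain
$$
0=\big((m+2)!-10(m+1)!+20\,m!\big)\,e_m=m!\,(m-3)(m-4)\,e_m,
$$
as claimed.
\end{proof}

\section{Second, third and fourth order}\label{sec_low}

We first recover the Cartan conditions of \cite[Theorems 6.1, 7.1 and 8.1]{K}. For $k=1$ the second term is printed there with a minus sign, but the equations in the proof given there yield the sign below.

\begin{theorem}
An ODE of order $k+1$, $1\leq k\leq3$, admits a totally geodesic paraconformal connection if and only if it satisfies the W\"unschmann condition (void for $k=1$) and
$$
4V'(K)+kV(K')=0.
$$
\end{theorem}
\begin{proof}
For a one-form $E=\sum_{m=0}^ke_m\omega_m$ put
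$$
C(E)=4E(\dot W)+k\dot E(W)=k!\,\big(k\dot e_k-(4-k)e_{k-1}\big).
$$
If we substitute $E=\partial_s^3\sigma=(s')^{-2}\delta S$ and $W=(s')^{k/2}V$, the terms with $s''$ cancel and we get $(s')^{k/2-3}(4V'(S)+kV(S'))$. So the condition of the theorem reads $C(\partial_s^3\sigma)=0$.

Since $k\binom3k=(4-k)\binom{3}{k-1}$, the operator $C$ annihilates the right hand side of \eqref{eq_crit}. Thus the condition is necessary. Conversely, integrating $3-k$ times, choose $b$ such that $R=\partial_s^3(\sigma-b\omega)$ has $e_k=0$. Then $C(R)=0$ gives $e_{k-1}=0$, and Lemma \ref{lem_deg} gives $R=0$.
\end{proof}

\section{General case}

The following theorem contains \cite[Theorem 9.1]{K}, with the corrections discussed in Appendix \ref{app}, together with the conjecture stated after it.

\begin{theorem}\label{thm_main}
An ODE of order $k+1$, $k\geq4$, admits a totally geodesic paraconformal connection if and only if it satisfies the W\"unschmann condition and
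\begin{equation}\label{c0}
V^{(i)}(K)=0,\qquad i=0,\ldots,k-4,
\end{equation}
or equivalently $\partial_4K=\cdots=\partial_kK=0$. In this case also
\begin{gather}
4V^{(k-2)}(K)+3V^{(k-3)}(K')=0,\label{c1}\\
\left(\tfrac2\gamma+1\right)KV^{(k-3)}(K)=(-1)^k\left(V^{(k-2)}(K')+2V^{(k-1)}(K)\right),\label{c2}
\end{gather}
and
\begin{multline}\label{c3}
\left(\tfrac{2}{3\gamma}+1\right)KV^{(k-2)}(K)+\left(\tfrac{k-3}{2}-\tfrac1\gamma\right)K'V^{(k-3)}(K)\\
=\tfrac{(-1)^{k+1}}{3}\left(V^{(k-2)}(K'')+2V^{(k-1)}(K')-2V^{(k)}(K)\right).
\end{multline}
Under the W\"unschmann condition \eqref{c1} is the same as $4V^{(k-2)}(K)-\frac{6}{k-1}V^{(k-3)}(K_{k-2})=0$.
\end{theorem}
\begin{proof}
By \eqref{eq_flag}, \eqref{eq_ann} and Lemma \ref{lem_S}, both forms of \eqref{c0} say that $\partial_s^3\sigma$ is a combination of $\omega_0,\ldots,\omega_3$. This is necessary for \eqref{eq_crit}. Conversely, if it holds, let $b$ be the coefficient of $\omega_3$. Then $R=\partial_s^3(\sigma-b\omega)$ is a combination of $\omega_0,\omega_1,\omega_2$. Lemma \ref{lem_deg}, applied with $m=2,1,0$, gives $R=0$. By Theorem \ref{thm_crit} the equivalence is proved.

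The remaining identities are the components of \eqref{eq_crit} written in the parameter $t$. Put $\phi=b\omega/s'$. By \eqref{eq_dS} and \eqref{eq_crit},
\begin{equation}\label{eq_t}
\delta S=(s')^2\partial_s^3(s'\phi)=(\phi'+\rho\phi)''-\rho(\phi'+\rho\phi)'=\phi'''+2S\phi'+S'\phi.
\end{equation}
Let $h_i=\phi(V^{(i)})$ and $h=h_k$. The Leibniz rule turns \eqref{eq_t} into
$$
V^{(i)}(S)=h_i'''-3h_{i+1}''+3h_{i+2}'-h_{i+3}+2S(h_i'-h_{i+1})+S'h_i.
$$
Here $h_i=0$ for $i<k$, while \eqref{eq_V} and its first two derivatives give $h_{k+1}=0$, $h_{k+2}=\gamma Sh$ and $h_{k+3}=\frac{k+3}{2}\gamma S'h$. So the functions $S_m=V^{(k-m)}(S)$ are
\begin{equation}\label{eq_Sm}
\begin{gathered}
S_3=-h,\qquad S_2=3h',\qquad S_1=-3h''-(\gamma+2)Sh,\\
S_0=h'''+(3\gamma+2)Sh'+\left(1-\tfrac{k-3}{2}\gamma\right)S'h.
\end{gathered}
\end{equation}
It follows that $S_2+3S_3'=0$, $S_1+S_2'=(\gamma+2)SS_3$ and
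$$
3S_0-S_2''=(3\gamma+2)SS_2+3\left(\tfrac{k-3}{2}\gamma-1\right)S'S_3.
$$
Expanding the derivatives by the rule $(Y(a))'=Y'(a)+Y(a')$ and substituting $\gamma S=(-1)^kK$, we get \eqref{c1}, \eqref{c2} and \eqref{c3}, respectively. The last assertion follows from $K_{k-2}=-\frac{k-1}{2}K'$.
\end{proof}

\begin{remark}
Equation \eqref{eq_t} is the equation reached in \cite[Theorem 4.4]{K}, and the elimination of $h$ follows \cite{K}. The elimination is reversible: if \eqref{c0}--\eqref{c3} hold then $h=-S_3$ solves \eqref{eq_Sm} and hence gives a solution of \eqref{eq_crit}. Thus the theorem in its original form, with all four conditions assumed, does not even need Lemma \ref{lem_deg}.
\end{remark}

\appendix
\section{Appendix: two formulae}\label{app}

In place of \eqref{c2} and \eqref{c3} the statement in \cite{K} has
$$
\left(\tfrac2\gamma-1\right)KV^{(k-3)}(K)=(-1)^k\left(V^{(k-2)}(K')-2V^{(k-1)}(K)\right)
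$$
and
\begin{multline*}
\left(\tfrac{2}{3\gamma}-1\right)KV^{(k-2)}(K)+\left(\tfrac1\gamma+\tfrac{k-3}{2}\right)K'V^{(k-3)}(K)\\
=\tfrac{(-1)^{k+1}}{3}\left(V^{(k-2)}(K'')-V^{(k-1)}(K')+V^{(k)}(K)\right).
\end{multline*}
The printed list of conditions is still sufficient, because it contains \eqref{c0}. However, neither of these two formulae is necessary, for any $k\geq4$.

Consider the equation whose solutions are the curves $t=T(x)$, where $T\in P_k$ and $dT/dx>0$. Its solution space is open in $P_k$. Differentiating $t=T(x_0)$ at fixed $t$ gives $\delta x_0(p)=-x_1p(x_0)$. Hence $\delta x_0$ and its derivatives $\delta x_1,\ldots,\delta x_{k-1}$ annihilate $(z-x_0)^k$, and the W\"unschmann condition holds with $s=x_0$. Since $\sigma=-x_1\omega$, the flat connection of $P_k$ is a totally geodesic paraconformal connection. We have $\phi=-\omega$ and
$$
h=(-1)^{k+1}k!\,x_1^{k/2},\qquad S=\frac{x_3}{x_1}-\frac32\left(\frac{x_2}{x_1}\right)^2.
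$$
Take the point of $J^k(\R,\R)$ given by the $k$-jet of $x=-1/t$ at $t=1$. The functions $S$, $S'$, $h''$ and $h'''$ depend on the 4-jet only, so their values can be computed along this curve, on which $S=0$ and $h$ is a constant multiple of $t^{-k}$. Thus $S=S'=0$, $h''\neq0$ and $h'''\neq0$ at our point. The left hand sides of both formulae vanish there. On the other hand \eqref{eq_Sm} gives
\begin{align*}
V^{(k-2)}(S')-2V^{(k-1)}(S)&=S_2'-3S_1=12h'',\\
V^{(k-2)}(S'')-V^{(k-1)}(S')+V^{(k)}(S)&=S_2''-3S_1'+3S_0=15h''',
\end{align*}
so the right hand sides do not vanish.

\end{document}
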